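\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\DeclareMathOperator{\tp}{tp}
\newcommand{\ms}[1]{\{\!\!\{#1\}\!\!\}}

\title{Closed Walks and the Power of the Weisfeiler-Leman Algorithm to Decompose Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weisfeiler-Leman algorithm colors the vertex tuples of a graph by repeated local counting. Kiefer and Neuen showed that these colors nevertheless capture global connectivity: for $k\ge2$, the $k$-dimensional algorithm recognizes $k$-separators, and the $2$-dimensional algorithm implicitly computes a decomposition into $3$-connected graphs and cycles.

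We give a short proof of both statements. After deleting a set of vertices, weight each remaining vertex by the square of its entry in the unit Perron vector of its component. The weights add up to the number of components, and each weight can be recovered from numbers of closed walks, which the algorithm knows. This settles separators in about a page, for all $k\ge 2$ and all graphs at once. The decomposition follows by a uniform peeling procedure.

The method also shows that the $2$-dimensional algorithm knows the sizes of the components left after deleting two vertices.
\end{abstract}

\section{Introduction}

The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) \cite{WL68,CFI92} is a standard tool in graph isomorphism testing. To prove that it identifies all graphs in some class, one would like to cut the graphs along small separators and treat the parts separately. This requires the colors of the algorithm to reveal the separators.

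Kiefer, Ponomarenko, and Schweitzer \cite{KPS19} showed that $2$-WL recognizes cut vertices and that $3$-WL recognizes $2$-separators. Kiefer and Neuen \cite{KN22} lowered the latter dimension to $2$ and deduced their main theorem: $2$-WL implicitly computes a tree decomposition of adhesion at most $2$ whose torsos are $3$-connected graphs or cycles. Most of their effort goes into recognizing the separators. They reduce to graphs with at most two vertex colors and analyze those by means of distance partitions, edge-maximal counterexamples, contractions, and a case distinction on the distance between the two separating vertices.

\subparagraph{Our Contribution}

We prove the separator theorem (Theorem~\ref{thm:separators}) and the decomposition theorem (Theorem~\ref{thm:decomposition}) without this structural analysis. Apart from elementary linear algebra, the only result we quote is the Perron-Frobenius theorem.

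The natural way to test whether $\{u,v\}$ is a separator is to count the walks from $x$ to $y$ that avoid $u$ and $v$. This involves four vertices, whereas $2$-WL handles only three at a time, and walk counting is set aside in \cite{KN22} for lack of variables. Our observation is that the case $x=y$ suffices. The numbers of closed walks at $x$ determine a weight $\mu(x)$, and the weights in every connected component sum to $1$. So the components of $G-\{u,v\}$ can be counted by a sum over a single further vertex $x$. The same sum works for any number of deleted vertices.

To obtain the decomposition, we repeatedly remove pieces that have at most two neighbors. This strategy is that of \cite{KPS19,KN22}. We treat separators of sizes $1$ and $2$ together, so that no separate block decomposition and no re-rooting of trees is needed.

As a byproduct, we recover the result of \cite{KN22} that connected constituent graphs of association schemes are $3$-connected or cycles. We also reprove their refinement of the separator theorem to sizes of components, directly for all graphs (Theorem~\ref{thm:sizes}). None of our proofs uses the classification of graphs with two vertex colors in \cite{KN22}, which overlooks some graphs (Remark~\ref{rem:two-colors}). We do not revisit the applications in \cite{KN22} to minor-closed classes and to treewidth.

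\subparagraph{Further Related Work}

The two ingredients of our separator proof are classical. Walks in vertex-deleted subgraphs are expressed through walks in the whole graph in \cite[Chapter~4]{Godsil93}. The numbers $\mu(x)$ are squares of \emph{graph angles}, and it is known that eigenvalues and angles determine whether a graph is connected; see the books of Cvetkovi\'c, Rowlinson, and Simi\'c \cite{CRS97,CRS10}. F\"urer \cite{Furer10} showed that $2$-WL determines the eigenvalues and angles of its input graph; see also \cite{AFKV23}. What we add is to apply this to the graph that remains after deleting a whole $k$-tuple, at no cost in dimension.

Zhang, Luo, Wang, and He \cite{ZLWH23} detect cut vertices by a different linear-algebraic invariant, the resistance distance. Garc\'ia, Montealegre, R\'ios-Wilson, and Valenzuela \cite{GMRV26} use the reduction to $3$-connected graphs from \cite{KN22} in their recent proof that $2$-WL identifies all planar graphs. They also report a Lean formalization that includes this reduction; we have not compared its proofs with ours.

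\section{Preliminaries}

Numbered statements of \cite{KN22} are cited according to the full version on arXiv.

\subsection{Graphs}

Graphs are finite, simple, and undirected, and we identify a component with its vertex set. For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N[A]\coloneqq A\cup N(A)$. A \emph{separator} is a set $S$ such that $G-S$ has more components than $G$. It is a \emph{$k$-separator} if $|S|=k$, and $v$ is a \emph{cut vertex} if $\{v\}$ is a separator. A connected graph without separators of size at most $2$ is \emph{$3$-connected}. As in \cite{KN22}, this includes the complete graphs on at most three vertices. We also include the empty graph, which is needed only for the root bag of a disconnected graph.

The \emph{torso} $G[[X]]$ is the graph on $X\subseteq V(G)$ in which two distinct vertices are adjacent if $G$ has a path between them with no inner vertex in $X$. A path of $G$ with ends in $X$ can be cut at its vertices in $X$, and conversely torso edges can be expanded into paths. This gives the following facts for $S\subseteq X$.
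\begin{enumerate}
 \item[(T1)] The torso of $G[[X]]$ on $S$ is $G[[S]]$.
 \item[(T2)] Two vertices of $X\setminus S$ are connected in $G[[X]]-S$ if and only if they are connected in $G-S$.
\end{enumerate}

A \emph{tree decomposition} $(T,\beta)$ of $G$ assigns a bag $\beta(t)\subseteq V(G)$ to each node of a tree $T$ so that every edge lies in a bag and, for every vertex, the nodes whose bags contain it form a non-empty subtree.

For a non-empty vertex set $C$, we write $\rho(C)$ for the largest eigenvalue of the adjacency matrix of $G[C]$.

\begin{theorem}[Perron-Frobenius, see {\cite[Section~2.2]{BH12}}]\label{thm:pf}
 Suppose that $G[C]$ is connected and non-empty. Then $\rho(C)$ is a simple eigenvalue and has a unit eigenvector $\varphi_C$ whose entries are all positive. Moreover, $\rho(B)<\rho(C)$ whenever $\emptyset\ne B\subsetneq C$.
\end{theorem}

\subsection{The Weisfeiler-Leman Algorithm}

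Let $k\ge2$ and $\bar v\in V(G)^k$. The initial color $\chi^0_{G,k}(\bar v)$ records the equalities and adjacencies between the entries of $\bar v$, together with their vertex and arc colors if $G$ has any. Writing $\bar v[x/i]$ for $\bar v$ with its $i$-th entry replaced by $x$, set
\[
 \chi^{r+1}_{G,k}(\bar v)\coloneqq\Big(\chi^r_{G,k}(\bar v),\ \ms{(\chi^r_{G,k}(\bar v[x/1]),\dots,\chi^r_{G,k}(\bar v[x/k]))\mid x\in V(G)}\Big).
\]
The \emph{final color} $\chi_{G,k}(\bar v)$ is the sequence of the colors from all rounds. Equivalently, when comparing two graphs, we refine both in parallel until the joint partition of their tuples is stable. We abbreviate $\chi_{G,2}$ to $\chi_G$ or $\chi$.

Throughout, one quantity \emph{determines} another if any two instances that agree on the first also agree on the second, \emph{even if they come from different graphs}. The \emph{type} of a tuple of any length is the matrix
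\[
 \tp(v_1,\dots,v_m)\coloneqq\big(\chi(v_i,v_j)\big)_{1\le i,j\le m}.
\]
The following facts are standard.

\begin{lemma}\label{la:basic}\leavevmode
 \begin{enumerate}
  \item\label{it:pair} The color $\chi(v,w)$ determines $\ms{(\chi(v,x),\chi(x,w))\mid x\in V(G)}$ and $\tp(v,w)$.
  \item\label{it:tuple} For $k\ge2$, the color $\chi_{G,k}(\bar v)$ determines $\ms{\tp(\bar v,x)\mid x\in V(G)}$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 By stability, $\chi_{G,k}(\bar v)$ determines the multiset of the tuples $(\chi_{G,k}(\bar v[x/i]))_{i\le k}$ for $x\in V(G)$. For $k=2$ this gives the multiset in Part~\ref{it:pair}, whose members for $x=v$ and $x=w$ reveal $\chi(v,v)$ and $\chi(w,w)$.

 For $i\ne j$, induction on $r$ shows that $\chi^r_{G,k}(\bar v)$ determines $\chi^r_{G,2}(v_i,v_j)$, since $\bar v[x/i]$ and $\bar v[x/j]$ carry the pairs $(x,v_j)$ and $(v_i,x)$ in the positions $(i,j)$. In particular, $\chi(v,w)$ determines $\chi(w,v)$. Part~\ref{it:tuple} follows because any two entries of $(\bar v,x)$ occur together in $\bar v$ or in some $\bar v[x/i]$.
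\end{proof}

\section{Counting Components}\label{sec:counting}

In this section, we prove that $k$-WL recognizes $k$-separators. We first show that types determine the numbers of walks that avoid the deleted vertices, and then extract the number of components from the closed walks.

For $S\subseteq V(G)$ and $x,y\in V(G)$, let $W^S_\ell(x,y)$ be the number of walks of length $\ell$ from $x$ to $y$ with no inner vertex in $S$. Put $W_\ell\coloneqq W_\ell^\emptyset$.

\begin{lemma}\label{la:walks}
 Let $\bar v$ be a possibly empty tuple of vertices and let $S$ be the set of its entries. Then $\tp(\bar v,x,y)$ determines $W^S_\ell(x,y)$ for every $\ell\ge0$.
\end{lemma}

\begin{proof}
 This is clear for $\ell\le1$. As $W_{\ell+1}(x,y)=\sum_zW_\ell(x,z)W_1(z,y)$, Lemma~\ref{la:basic} and induction show that $\chi(x,y)$ determines every $W_\ell(x,y)$. Cutting each walk that has an inner vertex in $S$ at the first such vertex gives
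 \[
  W^S_\ell(x,y)=W_\ell(x,y)-\sum_{j=1}^{\ell-1}\sum_{s\in S}W^S_j(x,s)\,W_{\ell-j}(s,y).
 \]
 The type $\tp(\bar v,x,y)$ tells us which entries of $\bar v$ coincide, and it determines $\tp(\bar v,x,v_i)$ and $\chi(v_i,y)$ for every $i$. By induction on $\ell$, it determines the right-hand side.
\end{proof}

Let $x$ be a vertex of a graph $F$ and let $C$ be its component. The \emph{weight} of $x$ is
\[
 \mu_F(x)\coloneqq\varphi_C(x)^2.
\]
Since $\varphi_C$ is a unit vector, the weights in each component sum to $1$.

\begin{lemma}\label{la:weight}
 The numbers of closed walks at $x$ in $F$ of lengths $0,1,2,\dots$ determine $\mu_F(x)$ and $\rho(C)$.
\end{lemma}

\begin{proof}
 Let $A$ be the adjacency matrix of $F[C]$, with an orthonormal basis of eigenvectors $\psi_i$ and corresponding eigenvalues $\theta_i$. For $\theta\in\mathbb R$, let $m(\theta)\coloneqq\sum_{i\colon\theta_i=\theta}\psi_i(x)^2$. The number of closed walks of length $\ell$ at $x$ is
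 \[
  (A^\ell)_{xx}=\sum_\theta m(\theta)\,\theta^\ell .
 \]
 Two finitely supported functions for which these sums agree for all $\ell\ge0$ are equal, because the Vandermonde matrix on the union of their supports is invertible. So the closed walks determine $m$. By Theorem~\ref{thm:pf}, $m(\rho(C))=\varphi_C(x)^2>0$. Hence $\rho(C)$ is the largest point in the support of $m$, and $\mu_F(x)$ is the value of $m$ there.
\end{proof}

The next theorem contains Theorem~5.2 and Corollary~5.3 of \cite{KN22}, and it needs no connectivity assumption.

\begin{theorem}\label{thm:separators}
 Let $k\ge2$, let $G$ and $H$ be graphs, and suppose that $\chi_{G,k}(v_1,\dots,v_k)=\chi_{H,k}(w_1,\dots,w_k)$. Then $G-\{v_1,\dots,v_k\}$ and $H-\{w_1,\dots,w_k\}$ have equally many components, and so do $G$ and $H$. In particular, $\{v_1,\dots,v_k\}$ is a $k$-separator of $G$ if and only if $\{w_1,\dots,w_k\}$ is a $k$-separator of $H$.
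\end{theorem}

\begin{proof}
 Let $S\coloneqq\{v_1,\dots,v_k\}$. The number of components of $G-S$ is
 \begin{equation}\label{eq:count}
  \sum_{x\in V(G)\setminus S}\mu_{G-S}(x).
 \end{equation}
 The type $\tp(\bar v,x)$ tells us whether $x\in S$. If $x\notin S$, then by Lemma~\ref{la:walks} it determines the numbers $W^S_\ell(x,x)$ of closed walks at $x$ in $G-S$, and so by Lemma~\ref{la:weight} it determines $\mu_{G-S}(x)$. By Lemma~\ref{la:basic}, the color $\chi_{G,k}(\bar v)$ determines the multiset of these types and therefore the sum~\eqref{eq:count}.

 The same argument with $S=\emptyset$ counts the components of $G$. For the last assertion, note that the initial color of $\bar v$ records whether its entries are distinct.
\end{proof}

We can also restrict the sum to some of the components. For possibly equal vertices $u,v$, the \emph{profile} of a component $C$ of $G-\{u,v\}$ consists of $\rho(C)$ and the truth values of $u\in N(C)$ and $v\in N(C)$.

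\begin{corollary}\label{cor:profiles}
 For $x\notin\{u,v\}$, the type $\tp(u,v,x)$ determines the profile of the component of $G-\{u,v\}$ containing $x$. For every profile, $\chi(u,v)$ determines the number and the total size of the components with that profile.
\end{corollary}

\begin{proof}
 Let $S\coloneqq\{u,v\}$. A vertex $s\in S$ has a neighbor in the component of $x$ exactly if $W^S_\ell(x,s)>0$ for some $\ell$. So the first assertion follows from Lemmas~\ref{la:walks} and~\ref{la:weight}. For the second, sum $\mu_{G-S}(x)$ and $1$, respectively, over all $x$ whose component has the given profile.
\end{proof}

\section{Detecting the Decomposition}

We now pass from separators to the decomposition. Our tree decompositions are rooted, with edges directed away from the root, and no bag is contained in the bag of its parent. For a vertex $v$, let $t_v$ be the topmost node whose bag contains $v$.

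\begin{definition}[\cite{KN22}]
 For $k\ge2$, the algorithm $k$-WL \emph{implicitly computes} a rooted tree decomposition $(T,\beta)$ of $G$ if the relations
 \[
  \{(v,w)\mid w\in\beta(t_v)\}\qquad\text{and}\qquad\{(v,w)\mid(t_v,t_w)\in E(T)\}
 \]
 are unions of classes of the coloring $(v,w)\mapsto\chi_{G,k}(v,w,\dots,w)$.
\end{definition}

By Lemma~\ref{la:basic}, it suffices to consider $k=2$. Call a relation $R(G)\subseteq V(G)^2$, defined for all graphs $G$, \emph{known} if $\chi_G(v,w)$ determines whether $(v,w)\in R(G)$. Likewise, a vertex set is \emph{known} if $\chi_G(v,v)$ determines whether it contains $v$.

\begin{lemma}\label{la:known}
 Known relations are closed under complements, arbitrary unions, converses, and composition. Moreover, the following hold for every known relation $R$ and known set $X$.
 \begin{enumerate}
  \item The color $\chi(v,v)$ determines the number of vertices $w$ with $(v,w)\in R(G)$.
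  \item If $C_v$ denotes the component of $G[X]$ containing $v\in X$, then the relations $w\in C_v$ and $w\in N(C_v)$ are known.
  \item The relation $R(G[[X]])$ is known in $G$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The closure properties and Part~1 are immediate from Lemma~\ref{la:basic}. The relations in Part~2 and the edge relation of $G[[X]]$ arise from equality, adjacency, and $X$ by these operations, so they are known. For $v,w\in X$, induction on $r$ now shows that $\chi_G(v,w)$ determines $\chi^r_{G[[X]],2}(v,w)$: in the inductive step, restrict the multiset in Lemma~\ref{la:basic}(\ref{it:pair}) to $x\in X$. This gives Part~3.
\end{proof}

Our goal is to find a known set of vertices that can be split off as leaves of the decomposition. A component $C$ of $G-S$ is \emph{full} if $N(C)=S$. We call $S$ \emph{tight} if $1\le|S|\le2$ and $G-S$ has at least two full components. Let $Z$ be the union of all tight sets. By Corollary~\ref{cor:profiles}, the color $\chi(u,v)$ determines whether $\{u,v\}$ is tight. Hence $Z$ is known.

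The next two lemmas are purely graph-theoretic. The second is a variant of the familiar argument about smallest sides of separators; compare \cite[Lemma~3]{KPS19}.

\begin{lemma}\label{la:torso}
 For every component $C$ of $G-Z$, the torso $H\coloneqq G[[N[C]]]$ is $3$-connected.
\end{lemma}

\begin{proof}
 The graph $H-S$ is connected for every $S\subseteq N(C)$, since $C$ is connected and contains a neighbor of each vertex of $N(C)$. Suppose that $S$ is an inclusion-minimal separator of $H$ with $|S|\le2$. By minimality, all components of $H-S$ are full in $H$. By (T2), they lie in distinct components of $G-S$, and expanding torso edges into paths shows that these are full in $G$. So $S$ is tight in $G$, and $S\subseteq Z\cap N[C]=N(C)$, a contradiction.
\end{proof}

\begin{lemma}\label{la:leaf}
 Let $G$ be a non-empty graph in which every vertex of degree $2$ is a cut vertex. Then $G-Z$ has a component $C$ with $|N(C)|\le2$.
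\end{lemma}

\begin{proof}
 If $Z=\emptyset$, any component of $G$ will do. Otherwise, choose a tight set $S$ and a full component $C$ of $G-S$ so that $|C|$ is minimum. Since $N(C)=S\subseteq Z$, it suffices to prove $C\cap Z=\emptyset$.

 Suppose that $x\in C$ lies in a tight set $S'$. Let $D\ne C$ be another full component of $G-S$, and let $C',D'$ be two full components of $G-S'$. If $C'$ avoided $S$, then $C'\cup\{x\}$ would be connected in $G-S$, giving $C'\subseteq C\setminus\{x\}$ against the choice of $C$. The same holds for $D'$. Thus $S=\{a,b\}$ with $a\in C'$ and $b\in D'$. A path from $a$ to $b$ through $D$ must meet $S'$. So the second vertex of $S'$ lies in $D$, and $S'\cap C=\{x\}$.

 If $C=\{x\}$, then $x$ has degree $2$ and its neighbors are connected through $D$, contrary to the hypothesis. So let $F$ be a component of $G[C\setminus\{x\}]$. As $F$ avoids $S'$, it cannot have both $a$ and $b$ as neighbors. By symmetry, we may assume that $x\in N(F)\subseteq\{x,a\}$. The set $D\cup D'$ is connected, because $b\in D'$ has a neighbor in $D$. It avoids $x$ and $a$ and contains a neighbor of each. Hence it lies in a full component of $G-N(F)$, which differs from the full component $F$ since it contains $b$. So $N(F)$ is tight, and $|F|<|C|$ contradicts the choice of $C$.
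\end{proof}

\begin{corollary}\label{cor:peel}
 There is a known set $K(G)$, non-empty whenever $G$ is non-empty, such that for every component $C$ of $G[K(G)]$, we have $|N(C)|\le2$ and $G[[N[C]]]$ is $3$-connected or a cycle.
\end{corollary}

\begin{proof}
 Let $L$ be the set of vertices of degree $2$ that are not cut vertices. It is known by Theorem~\ref{thm:separators}, applied to pairs $(v,v)$. By Lemma~\ref{la:known}, every vertex color determines whether $L$ is empty.

 If $L\ne\emptyset$, put $K(G)\coloneqq L$ and let $C$ be a component of $G[L]$. Any vertex of $C$ lies on a cycle. As all degrees in $C$ are $2$, this cycle contains $C$ and all edges incident with $C$. These edges form either the whole cycle, in which case $|N(C)|\le1$, or a path whose two ends make up $N(C)$. In the latter case, the rest of the cycle provides a torso edge between the ends. Either way, $G[[N[C]]]$ is a cycle.

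 If $L=\emptyset$, let $K(G)$ be the union of the components $C$ of $G-Z$ with $|N(C)|\le2$. This set is known by Lemma~\ref{la:known} and has the required properties by Lemmas~\ref{la:torso} and~\ref{la:leaf}.
\end{proof}

Iterating the corollary yields the main theorem \cite[Theorem~5.6]{KN22}.

\begin{theorem}\label{thm:decomposition}
 Every graph $G$ has a rooted tree decomposition $(T,\beta)$ with the following properties.
 \begin{enumerate}
  \item The bags of adjacent nodes share at most two vertices.
  \item Each torso $G[[\beta(t)]]$ is $3$-connected or a cycle.
  \item The decomposition is implicitly computed by $2$-WL.
 \end{enumerate}
 Moreover, the two sets of colors that describe the decomposition can be chosen independently of~$G$.
\end{theorem}

\begin{proof}
 Starting with $V_0\coloneqq V(G)$, define
 \[
  G_i\coloneqq G[[V_i]],\qquad K_i\coloneqq K(G_i),\qquad V_{i+1}\coloneqq V_i\setminus K_i .
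 \]
 Every vertex lies in exactly one $K_i$, and we call $i$ its \emph{level}. The components of the graphs $G_i[K_i]$ are the \emph{pieces}, and $[v]$ denotes the piece containing $v$. For a piece $C$ of level $i$, let $\partial C$ be its neighborhood in $G_i$ and set $\beta(C)\coloneqq C\cup\partial C$. The set $\partial C$ consists of at most two vertices, all of level greater than $i$. By (T1) and Corollary~\ref{cor:peel}, the torso $G[[\beta(C)]]=G_i[[\beta(C)]]$ is $3$-connected or a cycle.

 An edge of $G_i$ persists in the later torsos as long as both its ends do. Consequently:
 \begin{itemize}
  \item[$(*)$] If $ab$ is an edge of some $G_i$ and the level of $a$ is at most that of $b$, then $b\in\beta([a])$. If the levels are equal, then $[a]=[b]$.
 \end{itemize}
 The nodes of $T$ are the pieces and a root with empty bag. Let $C$ be a piece of level $i$. If $\partial C=\emptyset$, its parent is the root. Otherwise, note that two distinct vertices of $\partial C$ are joined through $C$ in $G_i$ and so are adjacent in $G_{i+1}$. By $(*)$, the vertices of least level in $\partial C$ lie in a single piece, whose bag contains $\partial C$. This piece is the parent of $C$.

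 Levels increase towards the root, so $T$ is a tree, and $\beta(C)$ meets the bag of its parent exactly in $\partial C$. By $(*)$, every edge of $G=G_0$ lies in a bag. If $v\in\beta(C)$ and $C\ne[v]$, then $v\in\partial C$, so $v$ also lies in the bag of the parent of $C$. Thus the nodes whose bags contain $v$ form a subtree with topmost node $t_v=[v]$. We have obtained a tree decomposition with the first two properties.

 By Lemma~\ref{la:known} and induction on $i$, all sets $V_i$ and $K_i$ are known. Taking unions over $i$, so are the relations $[v]=[w]$ and $w\in\partial[v]$, and the comparison of levels. Hence $w\in\beta(t_v)$ is known. Finally, $(t_v,t_w)\in E(T)$ holds if and only if there is a vertex $a$ with $[v]=[a]$ such that $a\in\partial[w]$ and no vertex of $\partial[w]$ has smaller level than $a$. This relation is built from known relations by converses, compositions, and Boolean operations, so it is known too.
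\end{proof}

If $G$ is connected and non-empty, then every non-empty $G_i$ is connected. So the empty root has only one child and may be dropped. As in the construction in \cite[Appendix~A]{KN22}, a cycle of Tutte's decomposition may appear here cut into shorter cycles.

The case of one vertex color, which is a step towards the separator theorem in \cite{KN22}, is now a consequence. It covers the connected constituent graphs of association schemes; for symmetric schemes, the result is due to Kodalen and Martin \cite{KM17}.

\begin{corollary}
 A connected graph $G$ in which all colors $\chi_G(v,v)$ are equal is $3$-connected or a cycle.
\end{corollary}

\begin{proof}
 The set $K(G)$ from Corollary~\ref{cor:peel} is a non-empty union of vertex color classes, so it equals $V(G)$.
\end{proof}

\begin{remark}\label{rem:two-colors}
 Theorem~4.1 of \cite{KN22} asserts that a $2$-connected graph is a cycle if it has a $2$-separator $\{w_1,w_2\}$ and every vertex has the color of $w_1$ or of $w_2$. As stated, this is not correct. Join two vertices $a,b$ by three paths $a,p_i,q_i,b$ for $i=1,2,3$. The resulting graph is $2$-connected, its vertex orbits are $\{a,b\}$ and the set of the other six vertices, and $\{a,q_1\}$ separates $p_1$ from the rest. The assertion is used in \cite{KN22} to prove the results on separators and on sizes of components. Both results are valid, by Theorems~\ref{thm:separators} and~\ref{thm:sizes}.
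\end{remark}

\section{Sizes of Components}

The proof of the main theorem is complete. We add the refinement on which the upper bound for graphs of bounded treewidth in \cite{KN22} is based; see Theorem~5.8 and Lemma~6.2 there. Let $s_G(u,v,x)$ be the size of the component of $G-\{u,v\}$ that contains $x$, or $0$ if $x\in\{u,v\}$.

The idea is as follows. If no other component has the same profile, Corollary~\ref{cor:profiles} gives the size. Otherwise, the vertex $v$ can be recovered from $u$ and any vertex of the component, so we need not keep track of it while counting.

\begin{theorem}\label{thm:sizes}
 For arbitrary graphs $G$, the type $\tp(u,v,x)$ determines $s_G(u,v,x)$.
\end{theorem}

\begin{proof}
 Fix a type $\tau$ and consider triples $(u,v,x)$ of this type, in any graph. We may assume $x\notin\{u,v\}$. Let $C$ be the component of $G-\{u,v\}$ containing $x$. By Corollary~\ref{cor:profiles}, $\tau$ determines the profile of $C$ and the number and total size of the components with this profile. So we may assume that there are at least two of them. We show that, given $\tau$, the colors $\chi(u,y)$ and $\chi(y,x)$ determine whether $y\in C$. Then $\chi(u,x)$ yields $|C|$ by Lemma~\ref{la:basic}.

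 If $u=v$ or $v\notin N(C)$, then $C$ is a component of $G-\{u\}$, and this follows from Lemma~\ref{la:walks}. So assume $u\ne v$ and $v\in N(C)$. Let $Y\coloneqq\{z\mid\chi(u,z)=\chi(u,v)\}$. A \emph{branch at $z\in Y$} is a component $B$ of $G-\{u,z\}$ whose profile with respect to $(u,z)$ equals that of $C$ with respect to $(u,v)$. In particular, $z\in N(B)$ and $\rho(B)=\rho(C)$. By Corollary~\ref{cor:profiles}, there are at least two branches at every $z\in Y$. Let $d$ denote the distance in $G-\{u\}$.

 \begin{claim}\label{cl:branch}
  Let $y$ lie in a branch at $z$. Then $z=v$ if and only if $d(x,y)\le d(x,v)+d(z,y)$.
 \end{claim}
 \begin{claimproof}
  First, no branch meets $Y$. Indeed, suppose that a branch $B_1$ at $z_1$ contains $z_2\in Y$. Some branch $B_2$ at $z_2$ avoids $z_1$. The set $B_2\cup\{z_2\}$ is connected in $G-\{u,z_1\}$, so $B_2\subsetneq B_1$. As $\rho(B_2)=\rho(B_1)$, this contradicts Theorem~\ref{thm:pf}. Hence every branch is a component of $G-(Y\cup\{u\})$ with exactly one neighbor in $Y$, and branches at different vertices are disjoint.

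  If $z=v$, the stated inequality is the triangle inequality. If $z\ne v$, then any path from $x$ to $y$ in $G-\{u\}$ leaves $C$ through $v$ and later enters the branch of $y$ through $z$. So $d(x,y)$ exceeds the finite number $d(x,v)+d(z,y)$.
 \end{claimproof}

 By Lemma~\ref{la:walks}, there is a set $Q$ of color triples, depending only on $\tau$, such that $y\in C$ if and only if $(\chi(u,y),\chi(v,y),\chi(x,y))\in Q$. By Claim~\ref{cl:branch}, it follows that $y\in C$ if and only if there is a vertex $z$ such that
 \begin{enumerate}
  \item $z\in Y$ and $y$ lies in a branch at $z$,
  \item $d(x,y)\le d(x,v)+d(z,y)$, and
  \item $(\chi(u,y),\chi(z,y),\chi(x,y))\in Q$.
 \end{enumerate}
 By Corollary~\ref{cor:profiles} and Lemma~\ref{la:walks}, these conditions depend only on $\tau$, $\tp(u,x,y)$, and $\tp(u,z,y)$. The color $\chi(u,y)$ determines which types $\tp(u,z,y)$ occur as $z$ varies. So the existence of $z$ is determined by $\tau$, $\chi(u,y)$, and $\chi(y,x)$, as required.
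\end{proof}

\section{Conclusion}

The ability of $k$-WL to recognize $k$-separators comes down to Equation~\eqref{eq:count}, which writes the number of components as a sum of quantities determined by closed walks. Together with elementary facts about separators of size at most $2$, this gives the decomposition theorem of Kiefer and Neuen.

The proof of Theorem~\ref{thm:separators} uses the color $\chi_{G,k}(\bar v)$ only to obtain the multiset of the types $\tp(\bar v,x)$. Thus, for every $k$, the $2$-dimensional coloring followed by a single count over one further vertex already tells whether a $k$-tuple separates the graph. It would be interesting to know whether this can be used to lower the known bounds on the dimension needed to identify graphs of bounded treewidth.

\end{document}
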